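\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\title[Normality and paracompactness]{Normality and paracompactness in o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}

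\begin{document}

\begin{abstract}
We prove that every normal topological space definable in an o-minimal expansion of the real field is paracompact. In particular, the normal Moore space conjecture holds for these spaces, and none of them is a Dowker space. We also show that normality, paracompactness, the Lindel\"of property and hereditary separability are first-order properties of such spaces. This does not extend to all covering properties: there is a space definable in $(\R,<)$ that is subparacompact if and only if the continuum hypothesis holds.
\end{abstract}

\maketitle

\noindent
{\small \emph{Mathematics Subject Classification 2020.} 03C64 (Primary); 54D15, 54D20, 54E30, 54A35 (Secondary).}

\section{Introduction}

This paper is about the classical covering properties of topological spaces definable in o-minimal structures.

A space is definable if some definable family of sets is a basis for it. Already over the field of reals this class contains many standard counterexamples, such as the Sorgenfrey line and plane, the Moore plane and the split interval. Its study began with manifold spaces~\cite{dries98}, metric spaces~\cite{walsberg15} and one-dimensional spaces~\cite{PR20, AGT}, and it has been guided by two questions. The first asks which topological properties, although their definitions quantify over arbitrary sets, are first-order. Over the real field, And\'ujar Guerrero, Thomas and Walsberg~\cite{AGTW} showed that definable spaces are first-countable and that compactness agrees with definable compactness (see also~\cite{AG25}). And\'ujar Guerrero~\cite{AG24} then proved that separability and second-countability are first-order. The second question asks whether problems of set-theoretic topology have good answers in ZFC once they are restricted to definable spaces. And\'ujar Guerrero and Thomas~\cite{AGT} found such answers to questions of Gruenhage and Fremlin, by means of a classification of one-dimensional spaces.

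We address both questions, in all dimensions, for spaces definable in o-minimal expansions of the real field. Our main result (Theorem~\ref{thm:main}) is that \emph{for regular definable spaces, normality, countable paracompactness and paracompactness are equivalent}. Here the closed sets and open covers are arbitrary, not just definable. It follows that normal definable Moore spaces are metrizable. For general spaces this statement fails under the continuum hypothesis~\cite{fleissner82}, and holds under the product measure extension axiom~\cite{nyikos80}. It also follows that no definable space is a Dowker space, although such spaces exist in ZFC~\cite{rudin71}.

Our second result (Theorem~\ref{thm:families}) is that \emph{normality, paracompactness and the Lindel\"of property are definable in families}. The same holds for hereditary separability, which turns out to be equivalent to the hereditary Lindel\"of property (Proposition~\ref{prop:hereditary}). The obvious definable analogues do not give these characterizations: we exhibit a semialgebraic space that has an uncountable closed discrete subspace, but no infinite definable one (Example~\ref{ex:cusp}). Finally, we show that the first question has a negative answer for a close relative of paracompactness. There is a two-dimensional space, definable in $(\R,<)$, whose subparacompactness is equivalent to the continuum hypothesis (Theorem~\ref{thm:CH}).

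The proofs rest on a dichotomy. In a normal space, a definable cell either has an open piece on which its generic points can be separated, or is Lindel\"of up to sets of smaller dimension. To pass from this to paracompactness we write every point in terms of a basis of $\R$ for definable closure. This device comes from work on countable colorings of algebraic hypergraphs, for instance that of Schmerl~\cite{schmerl00}. The definability results adapt the analysis of one-sided limits along Cantor sets that is familiar from Rosenthal compacta~\cite{todorcevic99}. They are in the spirit of the elimination of Magidor--Malitz quantifiers for the real field~\cite{rapp85}. Unlike~\cite{AG24}, we assume throughout that a field is present, because we use one-parameter bases of neighborhoods.

Section~\ref{sec:prelim} fixes notation and collects the tools that we need. Section~\ref{sec:defs} introduces the notions that enter the dichotomy. The main theorem is proved in Section~\ref{sec:main}, and definability in families in Section~\ref{sec:families}. Section~\ref{sec:limits} contains the two examples.

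\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and terminology}

We work in ZFC and fix an o-minimal expansion $\Mm$ of $(\R,+,\cdot,<)$. Definable sets may involve parameters. Our results concern one space, or one definable family of spaces, at a time. So, after passing to a reduct, we assume that the language is countable. We write $\cc$ for the cardinality of $\R$, $|\cdot|$ for the maximum norm, and $B(w,t)$ for its open balls.

Throughout, $(X,\tau)$ is a definable topological space with $X\subseteq\R^N$. A family of spaces $\{(X_c,\tau_c) : c\in C\}$ is \emph{definable} if $C$ is definable and bases for the $\tau_c$ are given by a single formula with parameter $c$. Regular, normal and paracompact spaces are understood to be Hausdorff.

By a \emph{cell} we mean a definable set that is definably homeomorphic, in the Euclidean topology, to an open box in some $\R^n$, $n\geq 0$. The cells of~\cite{dries98} will be called \emph{standard}. Cells always carry the Euclidean topology, even when they are subsets of $X$. A \emph{subcell} of a cell $W$ is an open subset that is a cell. A definable subset of $W$ is \emph{small} if its dimension is less than $\dim W$, and \emph{large} otherwise. A small set has small closure and is nowhere dense, and a large set contains a subcell. The frontier of any definable subset of $W$ is small.

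\subsection{O-minimal preliminaries}

We use cell decomposition, definable choice and the Fiber Lemma~\cite[Chapter 4, Proposition 1.5]{dries98} freely. The last of these implies that a definable set $S\subseteq W\times W'$ is large if and only if its fiber $S_w$ is large for a large set of $w\in W$.

The next fact follows from the existence of uniformly definable cofinal curves in definable directed sets~\cite[Sections 3 and 4]{AGTW}, by taking unions along initial segments of the curves.

\begin{fact}\label{fact:curves}
Let $\Dd_r$ be non-empty downward directed families of sets, definable uniformly in $r$. There is a definable family of sets $E(r,t)$, $t>0$, increasing in $t$, such that each $E(r,t)$ is the union of a non-empty subfamily of $\Dd_r$, and each member of $\Dd_r$ contains some $E(r,t)$.
\end{fact}

Applying this to the basic open sets that contain a point, we fix a definable family of open sets $U(x,t)$, increasing in $t>0$, that form a basis of neighborhoods of each $x\in X$. This can be done uniformly in a definable family of spaces. By a \emph{neighborhood} of $x$ we mean one of the sets $U(x,t)$.

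Definable closure is a pregeometry on $\R$, and we write $\dim(a/A)$ for its rank function. Let $W$ be an $A$-definable cell. A point $w\in W$ is \emph{generic over $A$} if it lies in no small $A$-definable subset of $W$. In that case every $A$-definable subset of $W$ containing $w$ contains a subcell around $w$. A set $C\subseteq W$ is \emph{independent over $A$} if every $m$-tuple of distinct points of $C$ is generic in $W^m$ over $A$. We say that $C$ is \emph{independent} if this holds for some finite $A$ over which $W$ is definable.

\begin{lemma}\label{lem:indep}
Let $A$ be finite and let $W$ be an $A$-definable cell of dimension $n>0$.
\begin{enumerate}[(1)]
\item If $C\subseteq W$ is independent over $A$ and $A'\subseteq\R$, then at most $|A'|$ points of $C$ fail to be generic over $AA'$. In particular $C$ has finite intersection with every small definable set.
\item If a $G_\delta$ set $F\subseteq W$ is not covered by countably many small definable sets, then it contains a Cantor set that is independent over $A$.
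\item There are pairwise disjoint sets $D_0,D_1,\ldots\subseteq W$, each non-meager in every subcell, whose union is independent over $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that $A'$ is finite and that $c$ is a tuple of $m$ distinct points of $C$, none generic over $AA'$. Then $mn=\dim(c/A)\leq \dim(c/AA')+|A'|\leq m(n-1)+|A'|$, so $m\leq |A'|$. The case of infinite $A'$ follows by considering its finite subsets.

(2) Remove from $F$ all its relatively open subsets that are covered by countably many small definable sets. We are left with a non-empty Polish space $F_0$ in which every small definable set is nowhere dense. In particular $F_0$ has no isolated points. Given non-empty open sets $O_1,\ldots,O_m\subseteq F_0$, the Baire theorem lets us choose successively $c_i\in O_i$ generic over $Ac_1\ldots c_{i-1}$. Hence each of the countably many closed small $A$-definable subsets of $W^m$ is nowhere dense in $F_0^m$. Now apply Mycielski's theorem~\cite[Theorem 19.1]{kechris95}.

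(3) List in order type $\cc$ the pairs $(j,F)$, where $j<\omega$ and $F$ is a dense $G_\delta$ subset of some subcell. At the stage of $(j,F)$, put into $D_j$ a point of $F$ that is generic over $A$ and all earlier points. Such a point exists by (1) and (2).
\end{proof}

\subsection{Facts from general topology}

Items (1) and (2) below are Theorems 5.1.11 and 5.2.1 in~\cite{engelking89}. Item (3) is Jones's lemma~\cite[Corollary 2.1.10]{engelking89} for normal spaces, and is due to Fleissner~\cite{fleissner78} for countably paracompact ones.

\begin{fact}\label{fact:top}
Let $Y$ be a regular space.
\begin{enumerate}[(1)]
\item If every open cover of $Y$ has a $\sigma$-locally finite open refinement, then $Y$ is paracompact.
\item Suppose that $Y$ is countably paracompact and that $A_1\supseteq A_2\supseteq\cdots$ are closed sets with empty intersection. Then there are open sets $G_1\supseteq G_2\supseteq\cdots$ with $A_j\subseteq G_j$ and $\bigcap_j cl(G_j)=\emptyset$.
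\item If $Y$ is separable, and is normal or countably paracompact, then it has no closed discrete subspace of cardinality $\cc$.
\end{enumerate}
\end{fact}

\section{Topological definitions and basic results}\label{sec:defs}

In this section $g:W\to X$ is a definable map on a cell. No continuity is assumed. For $\eps>0$ and $V\subseteq X$ we put
\[
N_g(\eps,V)=\{w\in W : U(g(w),\eps)\cap V\neq\emptyset\}.
\]

\begin{definition}\label{dfn:main}
The map $g$ is
\begin{enumerate}[(1)]
\item \emph{thin} if every $x\in X$ has a neighborhood $V$ such that $g^{-1}(V)$ is small;
\item \emph{$\eps$-sparse} if every $x\in X$ has a neighborhood $V$ such that $N_g(\eps,V)$ is small, and \emph{sparse} if it is $\eps$-sparse for some $\eps>0$;
\item \emph{almost Lindel\"of} if, for every open cover $\Uu$ of $X$, the cell $W$ is covered by countably many sets $g^{-1}(G)$, with $G\in\Uu$, together with countably many small definable sets.
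\end{enumerate}
It is \emph{nowhere thin} (\emph{nowhere sparse}) if none of its restrictions to subcells is thin (sparse). For a cell contained in $X$, these terms refer to the inclusion map.
\end{definition}

Sparse maps are thin, and both properties pass to subcells. By the Baire theorem, a thin map is never almost Lindel\"of. A map on a one-point cell is almost Lindel\"of and not thin.

For example, the discrete line is sparse, and the Sorgenfrey line is nowhere thin and almost Lindel\"of. The antidiagonal of the Sorgenfrey plane is thin but nowhere sparse.

Thinness can be tested pointwise. Call $w\in W$ an \emph{active point} of $g$ if there is $x\in X$ such that $g^{-1}(U(x,t))\cap B(w,t)$ is large for every $t>0$. We then say that $x$ \emph{witnesses} that $w$ is active. The set of active points is definable.

\begin{lemma}\label{lem:active}
If the closure in $W$ of a subcell $W'$ is compact and contains no active point, then $g|_{W'}$ is thin. Consequently $g$ is nowhere thin if and only if the set of its inactive points is small.
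\end{lemma}
\begin{proof}
Fix $x\in X$. Each $w$ in the closure of $W'$ has some $t_w$ such that $g^{-1}(U(x,t_w))\cap B(w,t_w)$ is small. Finitely many of these balls cover $W'$. If $t$ is their least radius, then $g^{-1}(U(x,t))\cap W'$ is small. For the second statement, note also that $g$ is not thin on any subcell containing an active point.
\end{proof}

We say that $g$ is \emph{locally finite on} $C\subseteq W$ if every $x\in X$ has a neighborhood $V$ such that $C\cap g^{-1}(V)$ is finite. If $X$ is Hausdorff, this implies that every subset of $g(C)$ is closed.

\begin{lemma}\label{lem:cantor}
Let $\dim W>0$. The map $g$ fails to be almost Lindel\"of if and only if it is locally finite on some independent Cantor set $C\subseteq W$.
\end{lemma}
\begin{proof}
Given such a set $C$, cover $X$ by neighborhoods whose preimages meet $C$ in finite sets. By Lemma~\ref{lem:indep}(1), countably many of these preimages and countably many small definable sets cover only countably many points of $C$.

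Conversely, let $\Uu$ be a cover showing that $g$ is not almost Lindel\"of. After refining it, we may assume that its members are definable. Let $F=W\setminus\bigcup_{G\in\Uu} int(g^{-1}(G))$. The open set $W\setminus F$ is covered by countably many sets $g^{-1}(G)$, so $F$ is not covered by countably many small definable sets. By Lemma~\ref{lem:indep}(2) it contains an independent Cantor set $C$. For $G\in\Uu$, the set $C\cap g^{-1}(G)$ lies in the small set $g^{-1}(G)\setminus int(g^{-1}(G))$, and so it is finite.
\end{proof}

\begin{corollary}\label{cor:lindelof}
If $(X,\tau)$ is not Lindel\"of, then some cell $W\subseteq X$ is not almost Lindel\"of. In particular a Hausdorff definable space is either Lindel\"of or has a closed discrete subspace of cardinality $\cc$.
\end{corollary}
\begin{proof}
Take a cover with no countable subcover, and a cell $W\subseteq X$ of least dimension that is not covered by countably many of its members. Then $W$ is not almost Lindel\"of, and Lemma~\ref{lem:cantor} gives the second statement.
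\end{proof}

The last lemma of this section will let us change the domain of a map.

\begin{lemma}\label{lem:open}
Let $h:W'\to W$ be a definable continuous open surjection between cells. Then $g$ is nowhere sparse if and only if $g\circ h$ is. If $g$ is almost Lindel\"of, then so is $g\circ h$.
\end{lemma}
\begin{proof}
For an open set $O\subseteq W'$ and a set $S\subseteq W$, the set $S\cap h(O)$ has interior if and only if $h^{-1}(S)\cap O$ does. Both statements follow, since $N_{g\circ h}(\eps,V)=h^{-1}(N_g(\eps,V))$.
\end{proof}

\section{Equivalence of normality and paracompactness}\label{sec:main}

The dichotomy mentioned in the introduction is the following condition on $(X,\tau)$.
\begin{enumerate}
\item[(D)] Every nowhere sparse definable map from a cell into $X$ is almost Lindel\"of.
\end{enumerate}
The first two lemmas derive (D) from normality or countable paracompactness. The next two show how (D) produces locally finite families.

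\begin{lemma}\label{lem:thin-sparse}
Let $(X,\tau)$ be regular, and either normal or countably paracompact. Every thin definable map $g:W\to X$ is sparse on some subcell.
\end{lemma}
\begin{proof}
Since $g$ is thin, $\dim W>0$. Let $D_0,D_1,\ldots$ be as in Lemma~\ref{lem:indep}(3), over parameters that define $g$, and let $D$ be their union. By thinness, $g$ is locally finite on $D$. The fibers of $g$ are small, so by independence $g$ is injective on $D$.

Let $G$ be an open set containing some $g(D_j)$. Then $D_j$ is covered by the countably many sets $\{w : U(g(w),1/m)\subseteq G\}$. As $D_j$ is non-meager in every subcell, every subcell has a further subcell $W'$ in which one of these sets is dense. Hence:
\begin{enumerate}
\item[($\dagger$)] Every subcell has a subcell $W'$ such that, for some $\eps>0$, the set $N_g(\eps,V)\cap W'$ is small for every definable $V$ disjoint from $G$.
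\end{enumerate}

\textbf{Normal case.} Take open sets $G_0\supseteq g(D_0)$ and $G_1\supseteq g(D_1)$ with disjoint closures. Apply ($\dagger$) to $G_0$, and then to $G_1$ inside the resulting subcell. Every point of $X$ has a neighborhood that misses $G_0$ or $G_1$, so $g$ is sparse on the second subcell.

\textbf{Countably paracompact case.} Let $L$ be the definable set of those $w\in W$ for which there is $x\in X$ such that $N_g(t,U(x,t))\cap B(w,t)$ is large for all $t>0$. We first show that $L$ is small.

Apply Fact~\ref{fact:top}(2) to the closed sets $g(\bigcup_{i\geq j}D_i)$, obtaining open sets $G_j$. For each $j$, the union $\Omega_j$ of the subcells $W'$ given by ($\dagger$) for $G_j$ is open and dense. If $L$ were large, there would be a point $w\in L\cap\bigcap_j\Omega_j$. Let $x$ be as in the definition of $L$. By ($\dagger$), every neighborhood of $x$ meets every $G_j$. This contradicts $\bigcap_j cl(G_j)=\emptyset$.

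So there is a subcell $W_1$ whose closure in $W$ is compact and misses $L$. By compactness, as in Lemma~\ref{lem:active}, for each $x\in X$ there is $t$ such that $N_g(t,U(x,t))\cap W_1$ is small. Let $A_j$ be the set of $x\in X$ such that $N_g(1/j,V)\cap W_1$ is large for every neighborhood $V$ of $x$. These sets are closed and decreasing, and they have empty intersection. Let $G'_j\supseteq A_j$ be given by Fact~\ref{fact:top}(2).

Every $w\in W_1$ satisfies $U(g(w),1/j)\cap G'_j=\emptyset$ for some $j$. By the Baire theorem, a single $j$ works on a dense subset of some subcell $W_2\subseteq W_1$. We claim that $g$ is $(1/j)$-sparse on $W_2$. A point outside $A_j$ has a suitable neighborhood by the definition of $A_j$. For a point of $A_j$, any neighborhood contained in $G'_j$ is suitable.
\end{proof}

\begin{lemma}\label{lem:thick}
Let $(X,\tau)$ be regular, and either normal or countably paracompact. Every nowhere thin definable map $g:W\to X$ is almost Lindel\"of.
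\end{lemma}
\begin{proof}
Suppose otherwise. By Lemma~\ref{lem:cantor}, $g$ is locally finite on an independent Cantor set $C$. By Lemma~\ref{lem:active}, the set $C'$ of active points in $C$ is cofinite in $C$. Choose definably a witness $f(w)$ for each active point $w$.

If $V\subseteq X$ is definable and open, then $f^{-1}(V)$ lies in the Euclidean closure of $g^{-1}(V)$. So $f^{-1}(V)\setminus g^{-1}(V)$ is small, and it meets $C$ in a finite set. It follows that $f$ is locally finite on $C'$. Thus $f(C')$ is a closed discrete subspace of $X$ of cardinality $\cc$.

Let $Q$ be a countable dense subset of $W$. Every neighborhood of a point $f(w)$ has large preimage under $g$, and hence meets $g(Q)$. So $f(C')$ is contained in the separable closed subspace $cl(g(Q))$. This contradicts Fact~\ref{fact:top}(3).
\end{proof}

We now assume (D). Since thin maps are not almost Lindel\"of, (D) implies:
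\begin{enumerate}
\item[(D$'$)] Every thin definable map from a cell into $X$ is sparse on some subcell.
\end{enumerate}

Let $I\subseteq\R^k$ be an open box and let $g:I\to X$ be definable. For $J\subseteq\{1,\ldots,k\}$ with complement $J^c$, write $I=I_J\times I_{J^c}$ and $b=(b_J,b_{J^c})$. The \emph{$J$-slice of $g$ through $b$} is the map $a\mapsto g(a,b_{J^c})$ on $I_J$. We say that $J$ is \emph{active at $b$} if $b_J$ is an active point of this slice. The empty set is active everywhere.

The following lemma is the key step. It shows that active sets of directions can be combined.

\begin{lemma}\label{lem:join}
Assume \textup{(D)}. Let $J\cup K=\{1,\ldots,k\}$, and suppose that $J$ and $K$ are both active at every point of $I$. Then $g$ is nowhere thin.
\end{lemma}
\begin{proof}
Let $f,f':I\to X$ be definable maps such that $f(b)$ and $f'(b)$ witness that $J$ and $K$, respectively, are active at $b$.

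We show that $f$ is nowhere sparse. Fix a box $I'\subseteq I$ and $\eps>0$, and let
\[
S=\{(a,c)\in I'_J\times I' : g(c)\in U(f(a,c_{J^c}),\eps)\}.
\]
For fixed $a$ and $c_{J^c}$, the set of $c_J$ with $(a,c)\in S$ is large, by the choice of $f$. So $S$ is large. Hence there is a box $I''\subseteq I'$ such that $\{a : (a,c)\in S\}$ is large for every $c\in I''$.

Pick $e\in I''$, and let $V$ be any neighborhood of $f'(e)$. The set of $c_K\in I''_K$ with $g(c_K,e_{K^c})\in V$ is large. Since $J^c\subseteq K$, we can project this set to the coordinates in $J^c$, and its image $P$ is large. For each $v\in P$ there is $c\in I''$ with $c_{J^c}=v$ and $g(c)\in V$. So $U(f(a,v),\eps)$ meets $V$ for a large set of $a\in I'_J$. By the Fiber Lemma, $N_f(\eps,V)\cap I'$ is large. Thus $f$ is not $\eps$-sparse on $I'$.

By (D$'$), the map $f$ is nowhere thin. Now let $I'\subseteq I$ be a box, and let $V\subseteq X$ be a definable open set such that $f^{-1}(V)\cap I'$ is large. For every $b$ in this set, the fiber of $g^{-1}(V)\cap I'$ over $b_{J^c}$ is large. So $g^{-1}(V)\cap I'$ is large. Therefore $g$ is nowhere thin too.
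\end{proof}

\begin{lemma}\label{lem:decomposition}
Assume \textup{(D)}, and let $W\subseteq X$ be a thin cell of dimension $n$. Then $W$ is covered by countably many sets of the form $\bigcup_v (G_v\cap W_v)$, where $(G_v)_v$ is a locally finite indexed family of open subsets of $X$, and each $W_v\subseteq X$ is a definable set of dimension less than $n$.
\end{lemma}
\begin{proof}
Name by constants the parameters that define $W$, $X$ and the sets $U(x,t)$. Let $T$ be a basis of $\R$ for definable closure. Fix $y\in W$. Then $y=g(b)$, where $b$ is a tuple of $k$ distinct elements of $T$ and $g:I\to W$ is a $\emptyset$-definable map on a box $I\ni b$. We take $I$ to have rational endpoints and pairwise disjoint sides, and keep these properties whenever we shrink it around $b$.

The tuple $b$ is generic. So, after shrinking $I$, each $J\subseteq\{1,\ldots,k\}$ is active either at all points of $I$ or at none. If $J$ and $K$ are active, then so is $J\cup K$, by Lemma~\ref{lem:join} applied to the $(J\cup K)$-slice through $b$ and by Lemma~\ref{lem:active}. Hence there is a largest active set $J_0$. We write the points of $I$ as $(u,v)\in I_{J_0}\times I_{J_0^c}$, with $b=(u_0,v_0)$.

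\begin{claim}\label{claim:shrink}
After shrinking $I$, the following hold for some rational $\eps>0$.
\begin{enumerate}[(a)]
\item For every $J\not\subseteq J_0$, all $J$-slices of $g$ are $\eps$-sparse.
\item For every $v\in I_{J_0^c}$, the set $W_v=g(I_{J_0}\times\{v\})$ has dimension less than $n$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of claim]
Both properties survive further shrinking of $I$ and $\eps$.

For (a), let $J\not\subseteq J_0$. The $J$-slice through $b$ has no active points. By Lemma~\ref{lem:active} and (D$'$), the points of $I_J$ near which this slice is sparse form a dense set. This set is definable over $b_{J^c}$, so it contains $b_J$. Thus the slice is $\eps$-sparse on some rational box around $b_J$, for some rational $\eps$. That is a $\emptyset$-definable property of the generic tuple $b_{J^c}$, so it holds for all nearby tuples.

For (b), suppose first that $\dim(y/v_0)=n$, and let $h=g(\cdot,v_0)$. Then $\dim(u_0/yv_0)=|J_0|-n$. So $u_0$ belongs to a $v_0$-definable set on which all fibers of $h$ have dimension at most $|J_0|-n$. By genericity, this set contains a box around $u_0$. On that box the preimages of small subsets of $W$ are small. As $W$ is thin, $h$ is thin on the box, which contradicts that $J_0$ is active.

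Hence $\dim(y/v_0)<n$. So there is a $\emptyset$-definable family of sets $S_v$, all of dimension less than $n$, with $g(u_0,v_0)\in S_{v_0}$. By genericity, $g(u,v)\in S_v$ for all $(u,v)$ near $b$.
\end{proof}

For $v\in I_{J_0^c}$ with coordinates in $T$, let
\[
G_v=\bigcup\{U(g(u,v),\eps) : u\in I_{J_0}\text{ has coordinates in }T\}.
\]
Then $y\in G_{v_0}\cap W_{v_0}$. The families $(G_v)$ and $(W_v)$ depend only on $(g,I,J_0,\eps)$, and there are countably many such tuples. It remains to show that $(G_v)$ is locally finite.

Suppose that every neighborhood of some $x\in X$ meets $G_v$ for infinitely many $v$. Choose $b^m=(u^m,v^m)\in I\cap T^k$, with the $v^m$ pairwise distinct, such that $U(g(b^m),\eps)$ meets $U(x,1/m)$. After passing to a subsequence, each coordinate of $b^m$ is either constant or injective as a function of $m$. Let $J$ be the set of injective coordinates. Then $J\not\subseteq J_0$, and all the $b^m$ determine the same $J$-slice $h$.

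By Claim~\ref{claim:shrink}(a), there is a neighborhood $V$ of $x$ such that $N_h(\eps,V)$ is small. This set contains $b^m_J$ for all large $m$, and it is definable over a finite set $T_0\subseteq T$. But for large $m$ the coordinates of $b^m_J$ are distinct elements of $T\setminus T_0$. So $b^m_J$ is generic over $T_0$, a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $(X,\tau)$ be a regular topological space definable in an o-minimal expansion of the real field. The following are equivalent.
\begin{enumerate}[(1)]
\item $(X,\tau)$ is normal.
\item $(X,\tau)$ is countably paracompact.
\item $(X,\tau)$ satisfies \textup{(D)}.
\item $(X,\tau)$ is paracompact.
\end{enumerate}
\end{theorem}
\begin{proof}
It is classical that (4) implies (1) and (2). Under (1) or (2), a nowhere sparse map is nowhere thin by Lemma~\ref{lem:thin-sparse}, and hence almost Lindel\"of by Lemma~\ref{lem:thick}. We prove (3)$\Rightarrow$(4).

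Fix an open cover $\Uu$. Let $\Ii$ be the collection of subsets of $X$ that can be covered by a $\sigma$-locally finite family of open sets, each contained in a member of $\Uu$. It is closed under subsets and countable unions, and it contains $\Uu$. By Fact~\ref{fact:top}(1) it suffices to show that $X\in\Ii$. We prove that every definable set $W\subseteq X$ belongs to $\Ii$, by induction on $n=\dim W$. Finite sets clearly do, so let $n>0$.

By cell decomposition and the induction hypothesis, we may assume that $W$ is a cell, and that either all or none of its points are active for the inclusion map. If all are active, then $W$ is nowhere thin, and so nowhere sparse. By (D) it is covered by countably many members of $\Uu$ and countably many definable sets of smaller dimension. Hence $W\in\Ii$.

If no point is active, then by Lemma~\ref{lem:active} the cell $W$ is a countable union of thin subcells. By Lemma~\ref{lem:decomposition} it is enough to show that each set $\bigcup_v(G_v\cap W_v)$ as in that lemma belongs to $\Ii$. By induction, $W_v$ is covered by $\bigcup_m\mathcal V_{v,m}$, where each $\mathcal V_{v,m}$ is a locally finite family of open sets contained in members of $\Uu$. For each $m$ the family $\bigcup_v\{G_v\cap V : V\in\mathcal V_{v,m}\}$ is locally finite. These families together cover $\bigcup_v(G_v\cap W_v)$.
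\end{proof}

Recall that a Moore space is a regular space with a development, and that a Dowker space is a normal space whose product with $[0,1]$ is not normal. Paracompact spaces are collectionwise normal and have normal products with compact Hausdorff spaces. Paracompact Moore spaces are metrizable, by a theorem of Bing. See~\cite[Chapter 5]{engelking89} for these facts.

\begin{corollary}\label{cor:moore}
Every normal definable space is collectionwise normal and is not a Dowker space. Every definable Moore space that is normal or countably paracompact is metrizable.
\end{corollary}

\section{Definability in families}\label{sec:families}

Condition (D) refers to arbitrary covers and to maps of unbounded complexity. In this section we replace it by a first-order condition. We begin with a general criterion for the existence of Cantor sets with prescribed pairs.

\begin{definition}\label{dfn:witness}
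Fix a definable set $Z_0$, a definable map $g:Z_0\to X$, and a definable family of relations $\Gamma_t\subseteq Z_0^2$, increasing in $t>0$. For a definable set $Z\subseteq Z_0$ and a point $z\in Z$, consider the following conditions.
\begin{enumerate}
\item[$(\alpha)$] For every $t>0$, the set $\{z'\in Z : 0<|z-z'|<t,\ (z,z')\in\Gamma_t\}$ has dimension $\dim Z$.
\item[$(\beta)$] For every $t>0$ there is $x\in X$ such that, for every $s>0$, the set $\{z'\in Z : |z-z'|<t,\ U(g(z'),t)\cap U(x,s)\neq\emptyset\}$ has dimension $\dim Z$.
\end{enumerate}
Let $Z^\alpha$ be the set of points satisfying $(\alpha)$, and $Z^{\alpha\beta}$ the set of those satisfying both conditions. For $*\in\{\alpha,\alpha\beta\}$, we call $Z$ a \emph{$*$-witness} if $Z^*$ is non-empty and $\dim Z^*=\dim Z$.
\end{definition}

Only small values of $t$ matter in these conditions. So every $*$-witness contains a cell $W$ with $W^*=W$, and the subcells of such a cell have the same property. Note that $\dim W>0$. Note also that $(\beta)$ holds at every point of a cell $W$ if and only if $g|_W$ is nowhere sparse.

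\begin{lemma}\label{lem:bounded}
Suppose that the data of Definition~\ref{dfn:witness} depend definably on a parameter $c$. The set of $c$ for which a $*$-witness exists is definable.
\end{lemma}
\begin{proof}
Let $W$ be a cell with $W^*=W$, and let $Z\supseteq W$ be a definable subset of $Z_0$ that is not a $*$-witness. We find a set $Z_1\subseteq Z$ of smaller dimension that contains a subcell of $W$.

If $W\subseteq Z^*$, let $Z_1=Z^*$. Otherwise pick $z\in W\setminus Z^*$. If $(\alpha)$ fails for $Z$ at $z$, let $Z_1$ be the set in $(\alpha)$ for a value of $t$ that shows this. Suppose instead that $(\beta)$ fails for $Z$ at $z$, for some value of $t$. Take the point $x$ that $(\beta)$ provides for $W$, $z$ and $t$. For some $s$, the set in $(\beta)$ for $Z$ has dimension less than $\dim Z$, and we let $Z_1$ be this set. In all cases $\dim Z_1<\dim Z$ and $Z_1\cap W$ is large in $W$.

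Now start from $Z=Z_0$ and iterate. If a $*$-witness exists, then we reach one after at most $\dim Z_0$ steps. Each step applies one of three uniformly definable operations. So the sets that can be reached lie in finitely many definable families, uniformly in $c$. The existence of a $*$-witness within these families is a first-order condition.
\end{proof}

We order $2^\omega$ lexicographically, and write $\Delta(\sigma,\sigma')$ for the first index at which two distinct sequences differ.

\begin{lemma}\label{lem:scheme}
Let $W$ be a cell with $W^\alpha=W$. There is a continuous injection $\sigma\mapsto z_\sigma$ of $2^\omega$ into $W$, with independent image, such that $(z_\sigma,z_{\sigma'})\in\Gamma_{1/(l+1)}$ whenever $\sigma<\sigma'$ and $\Delta(\sigma,\sigma')=l$.
\end{lemma}
\begin{proof}
For every subcell $O$ and every $t$, the set $\Gamma_t\cap O^2$ is large, by $(\alpha)$ and the Fiber Lemma. So we can choose subcells $O_\nu$, for $\nu\in 2^{<\omega}$, with diameters tending to zero, such that $O_{\nu0}$ and $O_{\nu1}$ have disjoint compact closures in $O_\nu$ and $O_{\nu0}\times O_{\nu1}\subseteq\Gamma_{1/(|\nu|+1)}$.

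Let $W$ be definable over a finite set $A$, and enumerate the small $A$-definable subsets of the powers of $W$. At level $l$ of the construction, shrink the sets $O_\nu$ so that every product of distinct ones misses the first $l$ sets in the enumeration. Let $z_\sigma$ be the unique point of $\bigcap_l O_{\sigma|l}$.
\end{proof}

Next we parametrize definably the ways in which an ultrafilter on $X$ can fail to converge. We use the following uniform version of the Marker--Steinhorn theorem~\cite{MS94}.

\begin{fact}[van den Dries~\cite{dries05}]\label{fact:limits}
The closure of a definable family of subsets of $\R^m$, in the product topology of $\{0,1\}^{\R^m}$, is again a definable family.
\end{fact}

\begin{lemma}\label{lem:escape}
There are a definable set $R$ and a definable family of sets $E(r,t)\subseteq X$, for $r\in R$ and $t>0$, increasing in $t$, with the following properties.
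\begin{enumerate}[(a)]
\item For all $r\in R$ and $x\in X$ there is $t$ with $E(r,t)\cap U(x,t)=\emptyset$.
\item For every ultrafilter $p$ on $X$ with no limit, there is $r\in R$ such that $E(r,t)\in p$ for all $t$.
\end{enumerate}
They can be chosen uniformly in a definable family of spaces.
\end{lemma}
\begin{proof}
We first show that, for every definable family $\Ss$ of subsets of $\R^N$, there is a definable family $\Dd$ with the following property. For each ultrafilter $p$ on $\R^N$, the family $\Dd\cap p$ is non-empty and downward directed, and every member of $\Ss\cap p$ contains one of its members. (Directed families of cells are used in a similar way in~\cite{AG25}.)

We use induction on $N$, the case $N=0$ being trivial. We may assume that $\R^N\in\Ss$. By uniform cell decomposition, there are a definable family $\mathcal F$ of functions $\R^{N-1}\to\R\cup\{\pm\infty\}$ and a definable family $\Ss'$ of subsets of $\R^{N-1}$ such that every member of $\Ss$ is a finite union of graphs and bands of functions in $\mathcal F$ over members of $\Ss'$. Add to $\Ss'$ all sets $\{f<f'\}$ and $\{f=f'\}$ with $f,f'\in\mathcal F$, and let $\Dd'$ be given by the induction hypothesis. Let $\Dd$ consist of the graphs and bands of functions in $\mathcal F$ over members of $\Dd'$.

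Every member of $\Ss\cap p$ then contains a member of $\Dd\cap p$. Given two members of $\Dd\cap p$, choose a set in $\Dd'$ that belongs to the projection of $p$, lies in both bases, and on which the functions involved are ordered in a constant way. Over this set their intersection is a graph or a band, and it belongs to $p$. This proves directedness.

Now let $\Ss$ consist of the sets $X\setminus U(x,t)$, for all the spaces under consideration, and write $\Dd=\{D_b\}$. The set $\{b : D_b\in p\}$ is the limit along $p$ of the sets $\{b : y\in D_b\}$. By Fact~\ref{fact:limits}, all these limits belong to one definable family $\{\Omega_r\}$. Keep only those $r$ for which $\{D_b : b\in\Omega_r\}$ is non-empty and downward directed. Apply Fact~\ref{fact:curves} to these directed families, and intersect the resulting sets $E(r,t)$ with $X$. Let $R$ be the set of $r$ that satisfy (a).

Let $p$ have no limit, and choose $r$ with $\Omega_r=\{b : D_b\in p\}$. Then $E(r,t)\in p$ for all $t$. For each $x$, some set $X\setminus U(x,s)$ belongs to $p$, and hence contains some $E(r,t)$. So $r\in R$.
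\end{proof}

A \emph{right comb} is a tuple $\sigma_1>\cdots>\sigma_m$ in $2^\omega$ such that $\Delta(\sigma_i,\sigma_{i+1})$ is strictly increasing in $i$. A \emph{left comb} is defined in the same way with the order reversed. We need the following special case of the theorem on splitting patterns in~\cite{blass81}.

\begin{fact}[Blass]\label{fact:blass}
For every finite Borel coloring of the $m$-element subsets of $2^\omega$, there is a perfect set in which all right combs of length $m$ have the same color, and all left combs of length $m$ have the same color.
\end{fact}

\begin{lemma}\label{lem:one-sided}
Let $C\subseteq X$ be a Euclidean Cantor set, identified with $2^\omega$, on which the inclusion into $X$ is locally finite. There are an uncountable set $P\subseteq C$ and maps $r^-,r^+:P\to R$ with the following property. For all $c\in P$ and $t>0$, every $c'\in P$ close enough to $c$ satisfies $c'\in E(r^+(c),t)$ if $c'>c$, and $c'\in E(r^-(c),t)$ if $c'<c$.
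\end{lemma}
\begin{proof}
The family $\{E(r,t)\}$ has finite VC-dimension~\cite[Chapter 5]{dries98}. Let $m$ exceed it. Color each increasing $m$-tuple from $C$ by the collection of subsets of $\{1,\ldots,m\}$ that the family cuts out on it. Let $P_0$ be a perfect set given by Fact~\ref{fact:blass}. Let $P$ be the set of its two-sided limit points, which omits only countably many points of $P_0$.

Let $c\in P$. No set $E(r,t)$ can both contain and omit points of $P_0$ arbitrarily close to $c$ on the right. Otherwise there is a sequence in $P_0$, decreasing to $c$, that lies alternately inside and outside $E(r,t)$ and all of whose $m$-tuples are right combs. Every subset of $\{1,\ldots,m\}$ is then cut out on some right comb in $P_0$. By homogeneity these combs are shattered, contrary to the choice of $m$.

Take an ultrafilter containing the sets $\{c'\in P_0 : c'>c,\ \Delta(c,c')\geq l\}$ for all $l$. It is non-principal, so by local finiteness it has no limit in $X$. Let $r^+(c)$ be given by Lemma~\ref{lem:escape}(b). Each set $E(r^+(c),t)$ contains points of $P_0$ arbitrarily close to $c$ on the right. By the previous paragraph it contains all those that are close enough. The left side is symmetric.
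\end{proof}

We apply Definition~\ref{dfn:witness} to $Z_0=X\times R\times R$, with $g$ the projection to $X$. For $z=(y,r^-,r^+)$ and $z'=(y',s^-,s^+)$, we let
\[
(z,z')\in\Gamma_t\iff y'\in E(r^+,t)\text{ and }y\in E(s^-,t).
\]

\begin{proposition}\label{prop:witness}
With these data, $(X,\tau)$ is Lindel\"of if and only if there is no $\alpha$-witness, and it satisfies \textup{(D)} if and only if there is no $\alpha\beta$-witness.
\end{proposition}
\begin{proof}
Let $W\subseteq Z_0$ be a cell with $W^\alpha=W$, and let $C\subseteq W$ be the Cantor set from Lemma~\ref{lem:scheme}. Fix $x\in X$. For $z=(y,r^-,r^+)\in C$, choose $t$ such that $U(x,t)$ misses $E(r^-,t)\cup E(r^+,t)$. Every $z'\in C\setminus\{z\}$ close enough to $z$ has $g(z')$ in this union. By compactness of $C$, some neighborhood of $x$ contains $g(z')$ for only finitely many $z'\in C$.

So $g$ is locally finite on $C$. Hence $X$ is not Lindel\"of, and $g|_W$ is not almost Lindel\"of by Lemma~\ref{lem:cantor}. If moreover $W^{\alpha\beta}=W$, then $g|_W$ is nowhere sparse, and (D) fails.

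For the converses, suppose that $X$ is not Lindel\"of or that (D) fails. In the first case, Corollary~\ref{cor:lindelof} gives a cell $Y\subseteq X$ that is not almost Lindel\"of. In the second case there is such a cell that is also nowhere sparse. Indeed, let $h$ be a map violating (D). Decompose its domain into pieces where $h$ is continuous in the Euclidean topology, and then decompose its graph into standard cells. This shows that the domain is the union of a small set and finitely many subcells, each of which $h$ maps continuously and openly onto a cell. On one of these subcells $h$ is not almost Lindel\"of, and Lemma~\ref{lem:open} applies.

Let $C\subseteq Y$ be given by Lemma~\ref{lem:cantor}, and let $P$, $r^-$, $r^+$ be given by Lemma~\ref{lem:one-sided}. Choose a standard cell $W\subseteq Y\times R\times R$ of least dimension that contains uncountably many of the points $(c,r^-(c),r^+(c))$, for $c\in P$. Let $Q$ be the set of these points that lie in $W$, ordered as $C$ is. By minimality, every small definable subset of $W$ meets $Q$ in a countable set.

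Fix a rational $t>0$. Write $Q=\bigcup_l Q_l$, where $Q_l$ consists of the points for which the conclusion of Lemma~\ref{lem:one-sided} holds for $t$ whenever $\Delta(c,c')\geq l$. If $z<z'$ belong to $Q_l$ and $z'$ is close enough to $z$, then $(z,z')\in\Gamma_t$. Let $O$ range over a countable basis of $W$. The order on $Q_l\cap O$ embeds in $\R$, so only countably many of its points have just countably many points of $Q_l\cap O$ above them. Therefore, for all but countably many $z\in Q_l$, the set in $(\alpha)$ for $W$ and $t$ contains uncountably many points of $Q$, and so it is large.

Letting $l$ and $t$ vary, we see that $W^\alpha$ contains all but countably many points of $Q$. So $W^\alpha$ is large, and $W$ is an $\alpha$-witness.

Finally, $g$ maps the standard cell $W$ continuously and openly onto a cell contained in $Y$. This cell contains infinitely many points of $C$. So it is large, and hence open in $Y$ by invariance of domain. If $Y$ is nowhere sparse, then so is $g|_W$, by Lemma~\ref{lem:open}. In that case $W^{\alpha\beta}=W^\alpha$, and $W$ is an $\alpha\beta$-witness.
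\end{proof}

\begin{theorem}\label{thm:families}
Let $\{(X_c,\tau_c) : c\in C\}$ be a family of topological spaces definable in an o-minimal expansion of the real field. The set of $c$ for which $(X_c,\tau_c)$ is Lindel\"of is definable. So is the set of $c$ for which it is normal, or equivalently paracompact.
\end{theorem}
\begin{proof}
The data in Proposition~\ref{prop:witness} are definable uniformly in $c$, and regularity is a first-order condition. Apply Lemma~\ref{lem:bounded} and Theorem~\ref{thm:main}.
\end{proof}

The same method settles the S-space and L-space problems for definable spaces. In general there are regular hereditarily Lindel\"of spaces that are not separable~\cite{moore06}.

\begin{proposition}\label{prop:hereditary}
A definable space is hereditarily separable if and only if it is hereditarily Lindel\"of, if and only if it has no uncountable discrete subspace. This property is definable in families.
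\end{proposition}
\begin{proof}
Let $Z_0=X\times\R^{>0}$. Let $H$ be the set of pairs $((y,s),(y',s'))$ with $y'\notin U(y,s)$, and let $\Gamma_t=H\cap H^{-1}$ for all $t$. By Lemma~\ref{lem:scheme}, an $\alpha$-witness yields an uncountable discrete subspace, and such a subspace is neither separable nor Lindel\"of. By Lemma~\ref{lem:bounded}, it remains to find an $\alpha$-witness when $X$ is not hereditarily separable or not hereditarily Lindel\"of.

In either case there are distinct points $z_\xi\in Z_0$, for $\xi<\omega_1$, such that $(z_\xi,z_\zeta)\in H$ either for all $\zeta<\xi$ or for all $\zeta>\xi$. Take a cell $W\subseteq Z_0$ of least dimension that contains uncountably many of them, and discard the others. Let $W$ and $H$ be definable over a finite set $A$. After discarding countably many more points, each $z_\xi$ is generic over $A$ and is a condensation point of the sequence.

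Fix $\xi$. For all but countably many $\zeta$, the pair $(z_\xi,z_\zeta)$ is generic in $W^2$ over $A$. Membership in $H$ is then constant near this pair and near its reverse. Arbitrarily close to each of them there are pairs from the sequence with indices in either order. So both pairs lie in $H$. It follows that $z_\xi\in W^\alpha$ for every $\xi$, and so $W$ is an $\alpha$-witness.
\end{proof}

\section{Limits of the transfer to the classical properties}\label{sec:limits}

Separability can be tested on definable families of open sets~\cite{AG24}. Our first example shows that the Lindel\"of property and hereditary separability cannot be tested on definable discrete subspaces. So the Cantor sets of Section~\ref{sec:families} cannot be replaced by definable curves.

\begin{example}\label{ex:cusp}
\normalfont
For $0<t<1$ let $K_t=\{(h,k) : h\neq0,\ 1+t\leq k/h^3\leq 4-t\}$. Give $\R^2$ the semialgebraic topology with basic neighborhoods
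\[
U(w,t)=B(w,t)\setminus(w+K_t).
\]
The set $U(w,t)\setminus\{w\}$ is Euclidean open, and for $s<t$ the Euclidean closure of $U(w,s)$ lies in $U(w,t)$. So this space is regular and separable, and its topology is finer than the Euclidean one.

It has no infinite discrete subspace definable in any o-minimal expansion of the real field. Such a subspace would contain a $C^1$ arc which, near each of its points $w$, lies in $\{w\}\cup(w+K_t)$ for some $t$. The arc would have horizontal tangents everywhere, and so it would be a horizontal segment. But $K_t$ contains no horizontal vector. Thus the space is hereditarily definably separable in the sense of~\cite[Section 5]{AG24}.

Now let $h_l=100^{-l}$, and let $C$ be the Cantor set of sums $\sum_l\sigma_l\,(h_l,\frac52h_l^3)$, for $\sigma\in2^\omega$. The difference $(h,k)$ of two distinct points of $C$ satisfies $2\leq k/h^3\leq3$. So $C$ is closed and discrete. Hence the space is neither Lindel\"of nor hereditarily separable. By Fact~\ref{fact:top}(3) it is not normal either.
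\end{example}

A space is \emph{subparacompact} if every open cover has a $\sigma$-discrete closed refinement. Paracompact spaces and Moore spaces are subparacompact. The next construction is a definable version of Burke's example of a space built on $\omega_2\times\omega_2$ that is not subparacompact (see~\cite{burke84}). It relies on a theorem of Sierpi\'nski~\cite{sierpinski34}: the continuum hypothesis holds if and only if $[0,1]^2=A\cup B$, where $A$ meets every vertical line in a countable set and $B$ meets every horizontal line in a countable set.

\begin{theorem}\label{thm:CH}
There is a two-dimensional locally compact Hausdorff space, definable in $(\R,<)$, that is subparacompact if and only if the continuum hypothesis holds.
\end{theorem}
\begin{proof}
Let $X=[0,1]^2\times\{0,1,2\}$, with the points $(a,b,0)$ isolated. The basic neighborhoods of $(a,b,1)$ and $(a,b,2)$ are, respectively,
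\[
(J\times\{b\}\times\{0,1\})\setminus\{(a,b,0)\}\quad\text{and}\quad(\{a\}\times J'\times\{0,2\})\setminus\{(a,b,0)\},
\]
where $J\ni a$ and $J'\ni b$ are relatively open intervals of $[0,1]$. This space is Hausdorff. It is covered by the sets $H_b=[0,1]\times\{b\}\times\{0,1\}$ and $V_a=\{a\}\times[0,1]\times\{0,2\}$. These are open, and they are compact, being Alexandrov doubles of an interval.

Suppose that this cover has a $\sigma$-discrete closed refinement $\mathcal F$. By compactness, each $H_b$ and each $V_a$ meets only countably many members of $\mathcal F$. Let $A$ be the set of $(a,b)$ such that $(a,b,0)$ lies in a member of $\mathcal F$ contained in $H_b$. Define $B$ in the same way using $V_a$. Then $A\cup B=[0,1]^2$. Each $H_b$ meets each $V_a$ in a single point, so $A$ is countable on vertical lines and $B$ is countable on horizontal lines. Hence the continuum hypothesis holds.

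Conversely, under the continuum hypothesis we can write $[0,1]^2=\bigcup_m(A_m\cup B_m)$, where $A_m$ meets each vertical line at most once and $B_m$ meets each horizontal line at most once. The sets
\[
F_{m,b}=H_b\cap\bigl((A_m\times\{0\})\cup([0,1]^2\times\{1\})\bigr)
\]
are compact. For fixed $m$ they form a discrete family, because each of the open sets $H_b$ and $V_a$ meets at most one of them. The sets $B_m$ give discrete families in the same way. So $X$ is the union of a $\sigma$-discrete family of compact sets. Given an open cover, write each of these compact sets as a finite union of closed sets contained in members of the cover. The result is a $\sigma$-discrete closed refinement.
\end{proof}

We do not know on which side of the line between Theorems~\ref{thm:families} and~\ref{thm:CH} the other standard weakenings of paracompactness fall.

\begin{question}
Is metacompactness definable in families of topological spaces definable in o-minimal expansions of the real field?
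\end{question}

\end{document}
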